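\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Mup}{\mathsf{M}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Zfrak}{\mathfrak{Z}}
\newcommand{\fLog}{\mathfrak{Log}}
\newcommand{\fOrb}{\mathfrak{Orb}}
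\newcommand{\vir}{\mathrm{vir}}
\newcommand{\flow}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Roots and logarithms via broken orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus zero logarithmic Gromov--Witten invariants of a simple normal crossings pair are the orbifold invariants of every sufficiently fine strata blowup. We give a direct proof of this theorem of Battistella, Nabijou and Ranganathan, which uses neither naive maps nor the comparison for smooth divisors. In logarithmic rank at most two we obtain their statement with its original hypothesis. In higher rank that hypothesis must be changed: we construct a threefold and a blowup satisfying it for which the logarithmic invariant is zero and the orbifold invariant is positive. We prove the theorem in every rank under a corrected criterion, which is again combinatorial and stable under further blowups.
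\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Overview} Let $X$ be a smooth projective variety and $D=D_1+\ldots+D_k$ a simple normal crossings divisor. Rational curves with prescribed tangency to $D$ can be counted using logarithmic stable maps \cite{AC,Chen,GS} or using twisted stable maps to a root stack \cite{AV,Cadman,TY}. The counts agree when $D$ is smooth \cite{ACW,AMW} but not in general \cite{NR}. The main theorem of Battistella, Nabijou and Ranganathan \cite[Theorem~X]{BNR} restores the agreement by performing the orbifold count on a sufficiently fine blowup of strata.

This paper gives a short proof of that theorem. It also corrects the meaning of ``sufficiently fine''. The criterion of \cite{BNR}, called $\Lambda$-sensitivity, is enough when the pair has \textbf{rank} at most two, meaning that $D$ has no triple points. In rank three the theorem is false with that criterion, and we replace it by one which works in every rank.

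\subsection{Main results} Fix genus zero numerical data $\Lambda$. This is a curve class $\beta$ together with contact orders $\alpha_1,\ldots,\alpha_n$, which are integral points of the cone complex of $(X|D)$ satisfying $\sum_j\alpha_{j,i}=D_i\cdot\beta$. Let $W_j\subseteq X$ be the closed stratum determined by $\alpha_j$. Write $\Mup_\Lambda(X)$ for the space of ordinary stable maps, and $\Mup^W_\Lambda(X)$ for the closed substack on which each marking $p_j$ maps to $W_j$.

The data $\Lambda$ lifts canonically to any iterated blowup of strata $(X^\dag|D^\dag)\to(X|D)$. We write $\Orb_\Lambda(X^\dag|D^\dag)$ for the space of twisted stable maps to the multi-root stack of $X^\dag$ along $D^\dag$, with all rooting parameters sufficiently large. Definition~\ref{def: swept} singles out the \textbf{$\Lambda$-swept} blowups, by requiring finitely many explicit cones to be unions of cones of the subdivision.

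\begin{mainthm}\label{thm: main} Let $(X|D)$ and $\Lambda$ be as above.
\begin{enumerate}[(i)]
\item There exist $\Lambda$-swept blowups, and any further strata blowup of one is $\Lambda$-swept.
\item If $(X|D)$ has rank at most two, then every $\Lambda$-sensitive blowup is $\Lambda$-swept.
\item If $(X^\dag|D^\dag)\to(X|D)$ is $\Lambda$-swept, then the classes
\[ [\Log_\Lambda(X|D)]^{\vir}\qquad\text{and}\qquad[\Orb_\Lambda(X^\dag|D^\dag)]^{\vir} \]
have the same pushforward to $\Mup^W_\Lambda(X)$.
\end{enumerate}
\end{mainthm}

In particular each logarithmic invariant of $(X|D)$, with insertions from the $W_j$ and any descendants, equals the orbifold invariant with the same integrand pulled back from $\Mup^W_\Lambda(X)$. In rank at most two this is \cite[Theorem~X]{BNR}. In higher rank it has the conclusion of that theorem but a different hypothesis, and some change is unavoidable.

\begin{mainthm}\label{thm: example} There is a threefold $(X|D_1+D_2+D_3)$, numerical data $\Lambda$ of virtual dimension zero without markings, and a $\Lambda$-sensitive blowup $(X^\dag|D^\dag)\to(X|D)$ such that
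\[ \Log_\Lambda(X|D)=\emptyset\qquad\text{and}\qquad\deg\,[\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}>0. \]
\end{mainthm}

The example is not used in the proof of Theorem~\ref{thm: main}. It also contradicts \cite[Theorem~5.1]{BNR}, which compares cycles on a space of maps to $X^\dag$. We claim an equality on $\Mup_\Lambda(X^\dag)$ only in rank at most two: see Remark~\ref{rmk: upstairs}.

\subsection{Context} The argument of \cite{BNR} passes through an intermediate naive theory. This is compared with the orbifold theory using the case of a smooth divisor and the orbifold product formula. It is compared with the logarithmic theory of $X^\dag$ using a tropical lifting theorem followed by a gluing of maps to expanded targets, and birational invariance then returns to $X$. The same route is taken for negative tangencies in \cite{BNR2}, a setting we do not consider. Our proof needs no intermediate theory, product formula or expansions. It does not invoke birational invariance, and it contains the smooth divisor comparison as a special case.

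Several ideas are borrowed. Subdividing according to slopes, and building a lift by walking along the dual tree, both come from \cite{BNR}. The comparison of virtual classes over a universal target follows \cite{Costello,ACW,AMW,AW}. Our balanced maps are those satisfying Gathmann's condition \cite{Gathmann}, and Lemma~\ref{lem: roots} is a form of the degree estimates in \cite[Section~4.2]{ACW}. Descriptions of logarithmic lifts by tropical data together with leading coefficients at the nodes are well known: see for instance \cite{ACGS,FT}. What we add is the sweeping argument of Section~\ref{sec: sweeping} and the example.

\subsection{Strategy} The Artin fan of $X$ is a toric quotient $\Acal=[V/T]$. Both classes in Theorem~\ref{thm: main} are virtual pullbacks of classes of dimension $n-3$ on the stack of ordinary maps to $\Acal$. The logarithmic one is the class of an irreducible substack $\Zfrak$, the locus of maps admitting a logarithmic enhancement. So the main task is set-theoretic: we must show that maps coming from the root stack of $X^\dag$ lie in $\Zfrak$.

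Such a map is encoded by one point of a toric variety for each component of the curve, with adjacent points joined by a broken orbit of a one-parameter subgroup. To enhance it logarithmically is to perturb the points so that the orbits are no longer broken. A single break can be removed one coordinate at a time. The sweeping condition allows these perturbations to be chosen compatibly along the whole tree.

\subsection*{Conventions and notation} The ground field is algebraically closed of characteristic zero, and $\Bbbk$ denotes the field of whichever geometric point is under discussion. Curves are prestable of genus zero. Chow groups have rational coefficients. Cones are subsets of rational vector spaces, and $\tau^\circ$ is the relative interior of $\tau$. References to \cite{BNR} use the numbering of its arXiv version.

\section{Toric essentials}\label{sec: toric}

\noindent We fix notation and prove the local statement on which everything rests.

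\subsection{Artin fans} Put $N=\mathbb Z^k$ and $T=N\otimes\Gm$. The cone complex $\Sigma$ of $(X|D)$ has one cone for each stratum, identified with a face of $\QQ^k_{\geq0}\subseteq N_\QQ$. An iterated blowup $\pi\colon X^\dag\to X$ corresponds to a smooth subdivision $\Sigma^\dag$. Gluing the affine toric varieties of the cones gives smooth toric schemes $V^\dag\to V\to\mathbb A^k$ with torus $T$. They are non-separated if some intersection of the $D_i$ is disconnected, which will do no harm. The Artin fans are $\Acal=[V/T]$ and $\Acal^\dag=[V^\dag/T]$. The map $X\to\Acal$ is strict and smooth, with relative tangent bundle $T_X^{\log}$.

Each ray $\rho$ of $\Sigma^\dag$ has a primitive generator $u_\rho\in N$ and a divisor $E_\rho$, and
\begin{equation}\label{eqn: pullback} \pi^\star D_i=\sum_\rho u_{\rho,i}E_\rho. \end{equation}
Write $\alpha_j=\sum_\rho\alpha_{j,\rho}u_\rho$ in the smallest cone of $\Sigma^\dag$ containing it. The lifted curve class is characterised by $\pi_\star\beta^\dag=\beta$ and $E_\rho\cdot\beta^\dag=\sum_j\alpha_{j,\rho}$. Taking an $r_\rho$-th root of each $E_\rho$ gives a stack $\Acal^\dag_{\vec r}$ with root line bundles $\Lcal_\rho$. The blowup and its multi-root stack are
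\[ X^\dag=X\times_\Acal\Acal^\dag,\qquad\Xcal^\dag=X\times_\Acal\Acal^\dag_{\vec r}. \]

A map $g\colon C\to\Acal^\dag$ pulls back the divisors $\pi^\star D_i$ to line bundles with sections $(L_i,s_i)$. A local trivialisation $\psi=(\psi_1,\ldots,\psi_k)$ of these bundles lifts $g$ to a map to $V^\dag$, which we denote $g/\psi$. Its image in $\mathbb A^k$ is $(s_i/\psi_i)_i$, and $g/(t\psi)=t^{-1}\cdot(g/\psi)$ for any $T$-valued function $t$.

\subsection{Broken orbits} Let $z\mapsto z^m$ be the one-parameter subgroup given by $m\in N$. For points $a,b\in V^\dag$ we write
\[ a\flow{m}b \]
if there is an affine toric chart in which $z^ma$ and $z^{-m}b$ converge to the same point as $z\to0$. The chart is a product of copies of $\mathbb A^1$ and $\Gm$, and in each of its coordinates $\lambda$ we have
\begin{equation}\label{eqn: signs} m_\lambda=0\Rightarrow a_\lambda=b_\lambda,\qquad m_\lambda>0\Rightarrow b_\lambda=0,\qquad m_\lambda<0\Rightarrow a_\lambda=0. \end{equation}
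A \textbf{broken orbit} of slope $m$ is a sequence $b_0\flow{m}\cdots\flow{m}b_l$ with $l\geq1$.

\begin{remark}\label{rmk: interior} If $a\flow{m}b$ and $a\in T$, then no $m_\lambda$ is negative. Hence $b=\lim z^ma$, and $b$ is fixed by $z^m$. \end{remark}

\subsection{Monomial arcs} Let $G=\Bbbk^\times\times\QQ$ be the group of monomials $c\epsilon^\ell$, and $G_+$ the subset where $\ell>0$. Put $T(G)=N\otimes G=T(\Bbbk)\times N_\QQ$. For a cone $\tau$ let $T_\tau\subseteq T$ be the subtorus whose cocharacters are the lattice points in the span of $\tau$.

Let $\Sigma'$ be a subdivision of $\Sigma$ which is refined by $\Sigma^\dag$. In the toric scheme of $\Sigma'$, the image of a point $a\in V^\dag$ lies in the orbit $T/T_\tau$ of some cone $\tau$, and so is a coset $cT_\tau$. Define
\[ F_{\Sigma'}(a)=cT_\tau\times\tau^\circ\subseteq T(G). \]
These are the monomial arcs which tend to the image of $a$ as $\epsilon\to0$. The set is nonempty, and it shrinks when $\Sigma'$ is refined. In the coordinates of a smooth chart it consists of those $A$ such that
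\begin{equation}\label{eqn: arcs} A_\lambda=a_\lambda\ \text{ if }a_\lambda\neq0,\qquad A_\lambda\in G_+\ \text{ if }a_\lambda=0. \end{equation}

\begin{lemma}\label{lem: one break} If $a\flow{m}b$, then $\epsilon^mF_{\Sigma'}(a)$ meets $F_{\Sigma'}(b)$. \end{lemma}

\begin{proof} It suffices to treat $\Sigma'=\Sigma^\dag$. For $c\in\Bbbk$ put $\hat c=c$ if $c\neq0$ and $\hat c=\epsilon$ otherwise. Let $A_\lambda=\hat a_\lambda$ if $m_\lambda\geq0$, and $A_\lambda=\epsilon^{-m_\lambda}\hat b_\lambda$ if $m_\lambda<0$. By \eqref{eqn: signs} and \eqref{eqn: arcs} we have $A\in F_{\Sigma^\dag}(a)$ and $\epsilon^mA\in F_{\Sigma^\dag}(b)$. \end{proof}

\section{Geometry of balanced maps}\label{sec: balanced}

\noindent We show that a twisted map is described by a tree of broken orbits. The definitions are made for $\Acal^\dag$, and they apply to $\Acal$ by taking the trivial blowup.

\subsection{Slopes} A map $g\colon(C,p_1,\ldots,p_n)\to\Acal^\dag$ \textbf{has data $\Lambda$} if $\deg g^\star E_\rho=\sum_j\alpha_{j,\rho}$ for all $\rho$, and each $p_j$ maps to the closed stratum of $\alpha_j$. Let $x$ be a point of a component $C_v$. If $x$ is a node, it cuts $C$ into two halves, and we let $C'$ be the half containing $C_v$. Define
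\begin{equation}\label{eqn: slope}
m_\rho(v,x)=\begin{cases}\deg(g^\star E_\rho|_{C'})-\sum_{p_j\in C'}\alpha_{j,\rho}&\text{if $x$ is a node,}\\ \alpha_{j,\rho}&\text{if }x=p_j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
These integers are opposite on the two branches of a node, and they are the unique such solution of the balancing equations $\sum_xm_\rho(v,x)=\deg(g^\star E_\rho|_{C_v})$. The \textbf{slope} at $x$ is the vector $m(v,x)=\sum_\rho m_\rho(v,x)u_\rho\in N$. By \eqref{eqn: pullback}, its $i$-th coordinate is given by \eqref{eqn: slope} with $L_i$ and $\alpha_{j,i}$ in place of $g^\star E_\rho$ and $\alpha_{j,\rho}$.

\begin{definition} The map $g$ is \textbf{balanced} if, whenever $g(C_v)\not\subseteq E_\rho$, the divisor $g^\star E_\rho$ on $C_v$ is $\sum_xm_\rho(v,x)\,x$. A map to $X$ or $X^\dag$ is balanced if the induced map to the Artin fan is. \end{definition}

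\begin{lemma}\label{lem: roots} Let $g$ have data $\Lambda$, and suppose it is the coarse map of a twisted map $\Ccal\to\Acal^\dag_{\vec r}$ for which $\Lcal_\rho$ has age $\alpha_{j,\rho}/r_\rho$ at $p_j$. If $r_\rho>m_\rho(v,x)$ for all $\rho,v,x$, then $g$ is balanced. \end{lemma}

\begin{proof} The degree of a line bundle on a twisted curve is congruent modulo $\mathbb Z$ to the sum of its ages at the smooth points \cite[Theorem~7.2.1]{AGV}. Applied to the half $\Ccal'$ at a node $x$, this gives
\[ r_\rho\cdot\operatorname{age}_x(\Lcal_\rho|_{\Ccal_v})\equiv m_\rho(v,x)\pmod{r_\rho}. \]
At all other points this congruence holds by definition. Suppose $g(C_v)\not\subseteq E_\rho$. The equation of $E_\rho$ is the $r_\rho$-th power of a section of $\Lcal_\rho$, so its order $o_x$ at $x\in C_v$ is also congruent to $m_\rho(v,x)$. Since $o_x-m_\rho(v,x)>-r_\rho$, we get $o_x\geq m_\rho(v,x)$. Both sides sum over $x$ to $\deg(g^\star E_\rho|_{C_v})$, so equality holds everywhere. \end{proof}

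\subsection{A normal form} Since $C_v\cong\PP^1$, there is a tuple $\phi_v$ of rational sections of $L_1,\ldots,L_k$ on $C_v$ with divisor $\sum_xm(v,x)\,x$. It is unique up to $T(\Bbbk)$. If $z$ is a local coordinate at a point of slope $m$, then $z^{-m}\phi_v$ is a trivialisation near that point.

\begin{lemma}\label{lem: constant} If $g$ is balanced, then $g/\phi_v$ is a constant $a_v\in V^\dag$. Hence in the trivialisation $z^{-m}\phi_v$ the map is $z\mapsto z^ma_v$. \end{lemma}

\begin{proof} Away from the special points, $g/\phi_v$ maps to a single orbit $T/T_\tau$. Let $\chi$ be a character of this quotient. Its divisor on $V^\dag$ is $\sum_\rho\langle\chi,u_\rho\rangle E_\rho$, which involves only those $E_\rho$ not containing $g(C_v)$. As $g$ is balanced, the function $\chi(g/(z^{-m}\phi_v))=z^{\langle\chi,m\rangle}\chi(g/\phi_v)$ has order $\langle\chi,m\rangle$ at $z=0$. So $\chi(g/\phi_v)$ has neither zeros nor poles on $C_v$, and is constant. \end{proof}

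Now let $f\colon C\to\Acal$ have data $\Lambda$. At each node $q=C_v\cap C_w$ choose coordinates $z,z'$ on the two branches. Since the dual graph is a tree, we may rescale the $\phi_v$ one at a time so that at every node
\begin{equation}\label{eqn: normalisation} (z^{-m}\phi_v)(q)=(z'^{\,m}\phi_w)(q),\qquad m=m(v,q). \end{equation}
Let $\sigma_q\in\Sigma$ be the cone of the locally closed stratum containing $f(q)$.

A \textbf{lift} of $f$ is a stable map $(c,g)\colon C^\dag\to C\times_\Acal\Acal^\dag$ such that $c_\star[C^\dag]=[C]$, $c$ preserves the markings, and $g$ has data $\Lambda$. Thus $c$ contracts some trees of rational curves, and we identify the other components with those of $C$.

\begin{lemma}\label{lem: normal form} Suppose $f$ has a lift with $g$ balanced. Then $f$ is balanced, and $C^\dag$ is obtained from $C$ by inserting chains at nodes and markings. Each inserted component is a nonconstant orbit $z\mapsto z^mb$, where $m$ is the slope of $f$ at that point. For each node $q=C_v\cap C_w$, the components inserted at $q$ give a broken orbit
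\[ a_v=b_0\flow{m}b_1\flow{m}\cdots\flow{m}b_l=a_w,\qquad m=m(v,q), \]
lying over the affine chart of $\sigma_q$. \end{lemma}

\begin{proof} A trivialisation $\psi$ at a point $x\in C$ trivialises the $L_i$ on $c^{-1}(x)$, so the slopes on each contracted component sum to zero. If such a component had only one special point, we could take $\phi=\psi$ on it, and Lemma~\ref{lem: constant} would contradict stability. So if $c^{-1}(x)$ is not a point, it is a chain and $x$ is a node or marking.

The slope is constant along the chain, and by \eqref{eqn: slope} it is the slope $m$ of $f$. On each link choose a coordinate $z$ with its zero and pole at the two special points, so that we can take $\phi=z^m\psi$. Lemma~\ref{lem: constant} gives $g/\psi=z^mb$. At a node let $\psi$ be the common value in \eqref{eqn: normalisation}. Then the relations $b_s\flow{m}b_{s+1}$ say that consecutive components agree where they meet. All these meeting points lie over the orbit of $\sigma_q$, so all the $b_s$ lie over its chart. Finally $f$ is balanced because $s_i|_{C_v}$ is a constant multiple of $\phi_{v,i}$. \end{proof}

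\section{Sweeping}\label{sec: sweeping}

\noindent We state the criterion on blowups, and use it to turn balanced lifts into logarithmic maps.

\subsection{Swept subdivisions} Consider all balanced stable maps to $X$ with data $\Lambda$. Let $S_\Lambda$ be the set of pairs $(\sigma_q,m(v,q))$ occurring at their nodes, and let $h$ be the least positive integer bounding their number of nodes. Both are finite, since $\Mup_\Lambda(X)$ is of finite type.

\begin{definition}\label{def: swept} Let $\Sigma'$ be a subdivision of $\Sigma$. A subdivision $\Sigma''$ of $\Sigma'$ \textbf{sweeps} $\Sigma'$ if, for each $(\sigma,m)\in S_\Lambda$ and each cone $\tau\subseteq\sigma$ of $\Sigma'$, the cone
\[ (\tau+\QQ_{\geq0}\,m)\cap\sigma \]
is a union of cones of $\Sigma''$. A blowup is \textbf{$\Lambda$-swept} if there are subdivisions
\[ \Sigma^\dag=\Sigma_h\to\cdots\to\Sigma_1\to\Sigma_0=\Sigma \]
such that each $\Sigma_{d+1}$ sweeps $\Sigma_d$. \end{definition}

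\begin{proof}[Proof of Theorem~\ref{thm: main}(i)] To sweep a subdivision it is enough to cut it by finitely many rational hyperplanes of $N_\QQ$. Do this $h$ times. The resulting arrangement in $\QQ^k_{\geq0}$ is refined by an iterated stellar subdivision \cite{DP}, which we pull back to $\Sigma$. Replacing $\Sigma_h$ by a refinement preserves the condition, and both claims follow. \end{proof}

\begin{lemma}\label{lem: sweep} Suppose $\Sigma^\dag$ refines $\Sigma''$ and $\Sigma''$ sweeps $\Sigma'$. Let $(\sigma,m)\in S_\Lambda$, and let $b_0\flow{m}\cdots\flow{m}b_l$ be a broken orbit over the chart of $\sigma$. Then every element of $F_{\Sigma''}(b_l)$ has the form $t^mA$ with $t\in G_+$ and $A\in F_{\Sigma'}(b_0)$. \end{lemma}

\begin{proof} Write $F_{\Sigma'}(b_0)=cT_\tau\times\tau^\circ$ and $Q=\tau+\QQ_{\geq0}m$. The set of all such $t^mA$ is
\[ R=cT_Q\times Q^\circ. \]
We claim that if $F_{\Sigma''}(b_s)=c'T_\omega\times\omega^\circ$ meets $R$, then it is contained in $R$. Indeed $\omega^\circ$ meets $Q\cap\sigma$, which is a union of cones of $\Sigma''$, so $\omega\subseteq Q$ and $T_\omega\subseteq T_Q$. The two cosets meet, so $c'T_\omega\subseteq cT_Q$. The cone $\omega$ meets $Q^\circ$, so $\omega^\circ\subseteq Q^\circ$. This proves the claim.

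We have $\epsilon^mF_{\Sigma''}(b_0)\subseteq R$. By Lemma~\ref{lem: one break} and the claim, $F_{\Sigma''}(b_1)\subseteq R$. Since $\epsilon^mR\subseteq R$, the same reasoning applies in turn to $b_2,\ldots,b_l$. \end{proof}

\subsection{Logarithmic lifting} Call a map $f\colon C\to\Acal$ with data $\Lambda$ \textbf{admissible} if it has at most $h$ nodes, and for each branch $(v,q)$ of a node there is a cone $\sigma\supseteq\sigma_q$ with $(\sigma,m(v,q))\in S_\Lambda$. Balanced stable maps to $X$ give admissible maps by definition. So do their generisations in the stack of maps to $\Acal$ with data $\Lambda$: a node which persists keeps its slope, and its cone is replaced by a face.

\begin{theorem}\label{thm: lifting} Let the blowup be $\Lambda$-swept. If an admissible map $f\colon C\to\Acal$ has a balanced lift, then it underlies a logarithmic map with contact orders $\alpha_1,\ldots,\alpha_n$. \end{theorem}

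\begin{proof} Take the points $a_v$ of Lemma~\ref{lem: normal form} and choose a root of the dual tree. For each vertex $v$ at distance $d$ from the root we choose an element $A_v\in F_{\Sigma_{h-d}}(a_v)$. At the root the choice is arbitrary. If $v$ is joined by a node $q$ to its parent $w$, then Lemma~\ref{lem: sweep} supplies $A_v$ and $t_q\in G_+$ with
\begin{equation}\label{eqn: unbroken} A_w=t_q^{\,m}A_v,\qquad m=m(v,q). \end{equation}
Every $A_v$ lies in $F_\Sigma(a_v)$. Multiply all exponents of $\epsilon$ by a common denominator. Then the $t_q$ and the coordinates $A_{v,i}$ lie in the monoid $\Bbbk^\times\times\mathbb N$ of the standard logarithmic point. By \eqref{eqn: arcs} the structure map sends $A_{v,i}$ to $a_{v,i}$, the $i$-th coordinate of the image of $a_v$ in $\mathbb A^k$.

Make $C$ a logarithmic curve over this point, in such a way that the coordinates at each node lift to sections of $M_C$ with $zz'=t_q$ \cite{Kato}. To enhance $f$ we must lift the local functions $s_i/\psi_i$ to $M_C$, compatibly with changes of trivialisation. On the smooth part of $C_v$, in a trivialisation $\psi=z^{-m}\phi_v$, we have $s_i/\psi_i=z^{m_i}a_{v,i}$. We lift this to $z^{m_i}A_{v,i}$. These lifts are compatible, and they have contact order $\alpha_j$ at $p_j$.

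At a node the trivialisations on the two branches glue by \eqref{eqn: normalisation}, and \eqref{eqn: unbroken} gives
\[ z^{m_i}A_{v,i}=z'^{\,-m_i}A_{w,i}\quad\text{in }M_C^{\mathrm{gp}}. \]
One of the exponents $\pm m_i$ is non-negative, so this is a section of $M_C$. It extends the lifts on the two branches, and it maps to $s_i/\psi_i$ because $C$ is reduced. \end{proof}

\subsection{Rank two}\label{sec: rank two} We recall the criterion of \cite[Section~4]{BNR}. A \textbf{naive} map is a stable map with a logarithmic enhancement for each pair $(X|D_i)$ separately. Its slopes are the solutions \eqref{eqn: slope} of the balancing equations. In rank two, a smooth subdivision is \textbf{$\Lambda$-sensitive} if it contains the ray through each nonzero slope of a naive map which lies in its own cone $\sigma_q$. In higher rank it is $\Lambda$-sensitive if, for all $i\neq i'$, it refines the pullback of a $\Lambda$-sensitive subdivision for $(X|D_i+D_{i'})$.

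\begin{proof}[Proof of Theorem~\ref{thm: main}(ii)] In rank one the trivial subdivision sweeps itself. Applying Theorem~\ref{thm: lifting} to each $(X|D_i)$ therefore shows that every balanced stable map is naive.

Now let $\Sigma^\dag$ be $\Lambda$-sensitive of dimension two, let $(\sigma,m)\in S_\Lambda$, and let $\tau\subseteq\sigma$ be a cone of $\Sigma$ or $\Sigma^\dag$. Since $m$ comes from a balanced map, it lies in the span of $\sigma$, which is at most a plane. So each extremal ray of $(\tau+\QQ_{\geq0}m)\cap\sigma$ is a ray of $\tau$, or a ray of $\sigma$, or is spanned by $m$. In the last case $m\in\sigma$, so in all cases it is a ray of $\Sigma^\dag$. Thus $\Sigma^\dag$ sweeps both $\Sigma$ and itself, and we take $\Sigma_1=\ldots=\Sigma_h=\Sigma^\dag$. \end{proof}

\section{Logarithmic--orbifold comparisons}\label{sec: comparison}

\noindent We express both virtual classes over the universal target, in the manner of \cite{ACW,AW}, and deduce the comparison from Theorem~\ref{thm: lifting}.

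\subsection{Setup} Choose a finite type open substack $\Mfrak$ of the stack of ordinary $n$-marked maps to $\Acal$, containing the image of $\Mup_\Lambda(X)$. Since $X\to\Acal$ is smooth, the morphism
\[ p\colon\Mup_\Lambda(X)\to\Mfrak \]
has a perfect obstruction theory, with fibres dual to $R\Gamma(C,T_X^{\log}|_C)$.

The stacks below have affine stabilisers, so Kresch's intersection theory applies \cite{Kresch}. In particular, the top Chow group of an integral stack is freely generated by its fundamental class. Proper morphisms of Deligne--Mumford type admit pushforwards \cite[Appendix~B]{BS}. Virtual pullbacks such as $p^!$ commute with these pushforwards (see \cite[Theorem~4.1]{Manolache} with \cite[Proposition~B.18]{BS}, or \cite[Proposition~2.19]{Bivariant}), and they compose when the obstruction theories are compatible \cite[Theorem~4.8]{Manolache}.

We will use two cartesian squares
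\[
\begin{tikzcd}
\Log_\Lambda(X|D)\ar[r]\ar[d]&\Mup_\Lambda(X)\ar[d,"p"]&\Orb_\Lambda(X^\dag|D^\dag)\ar[l]\ar[d]\\
\fLog\ar[r,"\mu"]&\Mfrak&\fOrb.\ar[l,"\nu"']
\end{tikzcd}
\]
A map to $\Acal$ with data $\Lambda$ is \textbf{non-degenerate} if $C$ is smooth and each $s_i$ has divisor $\sum_j\alpha_{j,i}p_j$. Such a map is determined by its marked curve. So the closure $\Zfrak\subseteq\Mfrak$ of the non-degenerate locus is integral of dimension $n-3$, if it is not empty.

\subsection{Logarithms} Let $\fLog$ be the stack of minimal logarithmic maps to $\Acal$ with contact orders $\alpha_j$ and underlying map in $\Mfrak$. The left square is cartesian since $X\to\Acal$ is strict. The fibre of $\mu$ over a family $C\to\Acal$ consists of those stable logarithmic maps to $C$, with its pulled back logarithmic structure, whose underlying map is the identity. Hence $\mu$ is representable and proper \cite[Theorems~0.1 and~0.2]{GS}; the finiteness hypothesis there is automatic in genus zero.

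By \cite[Propositions~1.6.1 and~1.6.5]{AW}, the stack $\fLog$ is logarithmically smooth and its fundamental class pulls back to the virtual class. The locus where its logarithmic structure is trivial is therefore dense, and this is the non-degenerate locus. So $\mu$ has image $\Zfrak$, and
\begin{equation}\label{eqn: log class} [\Log_\Lambda(X|D)]^{\vir}=p^![\fLog],\qquad\mu_\star[\fLog]=[\Zfrak]. \end{equation}

\subsection{Roots} Let $\fOrb$ parametrise a map $f\colon C\to\Acal$ in $\Mfrak$ together with a twisted stable map
\[ \Ccal\to C\times_\Acal\Acal^\dag_{\vec r} \]
which has ages $\alpha_{j,\rho}/r_\rho$ and whose coarse map is a lift of $f$. Some combination of the $E_\rho$ is ample over $\Acal$, so the degrees of these maps are bounded. Thus $\nu$ is proper and of Deligne--Mumford type \cite[Theorem~1.4.1]{AV}. For the same reason the coarse maps vary in a finite type stack which does not depend on $\vec r$. We take each $r_\rho$ larger than all the integers $m_\rho(v,x)$ occurring there. By Lemma~\ref{lem: roots}, \emph{every point of $\fOrb$ gives a balanced lift}.

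If $f$ comes from a stable map to $X$, then $C\times_\Acal\Acal^\dag_{\vec r}=C\times_X\Xcal^\dag$. A point of $\fOrb$ over $f$ is then the same as a twisted stable map to $\Xcal^\dag$ whose projection to $X$ has stabilisation $C\to X$. So the right square is cartesian.

The contraction $c\colon\Ccal\to C$ satisfies $Rc_\star\OO_\Ccal=\OO_C$. It therefore extends uniquely to any infinitesimal deformation of $\Ccal$, and the deformed pairs $(L_i,s_i)$ descend uniquely. Hence $\fOrb$ is \'etale over the stack of twisted maps to $\Acal^\dag_{\vec r}$, as in \cite[Proposition~1.6.2]{AW}. Forgetting the root sections gives a map to the stack of twisted curves with line bundles $\Lcal_\rho$. That stack is smooth of dimension $n-3-e$, where $e$ is the number of rays, and the map has a perfect obstruction theory dual to $\bigoplus_\rho R\Gamma(\Ccal,\Lcal_\rho)$. The degree of $\Lcal_\rho$ is the sum of its ages at the markings, so $\chi(\Lcal_\rho)=1$. We obtain a class
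\[ [\fOrb]^{\vir}\in A_{n-3}(\fOrb). \]

The tangent triangles of the smooth morphisms $\Xcal^\dag\to\Acal^\dag_{\vec r}\to B\Gm^e\to\operatorname{Spec}\Bbbk$ make the corresponding obstruction theories for maps compatible: compare \cite[Section~5]{ACW}. The first morphism has relative tangent bundle pulled back from $T_X^{\log}$. Since $Rc_\star\OO_\Ccal=\OO_C$, its obstruction theory is the pullback of that of $p$. Composing virtual pullbacks gives
\begin{equation}\label{eqn: orb class} [\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}=p^![\fOrb]^{\vir}. \end{equation}

\subsection{The comparison}

\begin{proof}[Proof of Theorem~\ref{thm: main}(iii)] The image of $\nu$ is closed, and it consists of balanced maps by Lemma~\ref{lem: normal form}. Delete from $\Mfrak$ those irreducible components of this image which miss the image of $p$. The generic point of each remaining component specialises to a map induced by a balanced stable map to $X$, so it is admissible. By Theorem~\ref{thm: lifting} it lies in the image of $\mu$. Thus the image of $\nu$ is contained in $\Zfrak$, and for dimension reasons
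\[ \nu_\star[\fOrb]^{\vir}=\delta\,[\Zfrak]\in A_{n-3}(\Zfrak) \]
for some $\delta\in\QQ$.

We compute $\delta$ over the non-degenerate locus, where $C$ has a single component and $a_v\in T$. The first link of a chain inserted at $p_j$ would satisfy $a_v\flow{\alpha_j}b$, and would be constant by Remark~\ref{rmk: interior}. Hence $C^\dag=C$ and $g^\star E_\rho=\sum_j\alpha_{j,\rho}p_j$. There is exactly one representable twisted map over $g$, and it has no nontrivial automorphisms over $g$: give $p_j$ the least common denominator of the $\alpha_{j,\rho}/r_\rho$ as its index, and take $\Lcal_\rho=\OO(\sum_j(\alpha_{j,\rho}/r_\rho)p_j)$ with its canonical section. Here $H^1(\Lcal_\rho)=H^1(\OO_C)=0$, so along this locus $\fOrb$ is smooth and its virtual class is its fundamental class. Therefore $\delta=1$.

By \eqref{eqn: log class} and \eqref{eqn: orb class}, both virtual classes push forward to $p^![\Zfrak]$ on $p^{-1}(\Zfrak)$, which is a closed substack of $\Mup^W_\Lambda(X)$. \end{proof}

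\begin{remark}\label{rmk: upstairs} Let $\Sigma^\dag$ be $\Lambda$-sensitive of dimension two, with each $\alpha_j$ on a ray. By Lemma~\ref{lem: normal form}, the slope at a node of a balanced stable map to $X^\dag$ either occurs in $S_\Lambda$ or is $\pm\alpha_j$. The argument of Section~\ref{sec: rank two} then shows that the trivial blowup of $X^\dag$ is $\Lambda$-swept. So the logarithmic and orbifold classes of $(X^\dag|D^\dag)$ already agree on $\Mup^W_\Lambda(X^\dag)$. \end{remark}

\section{Slope-sensitivity in rank three}\label{sec: example}

\noindent We prove Theorem~\ref{thm: example}. The pair carries a rational function which must be constant on any logarithmic map, but which takes two values on the only available curve.

\subsection{The pair} Let $s,w$ be affine coordinates on $\PP^2$ and let $\ell_c$ be the line $s/w=c$. In $\PP^2\times\PP^1$, blow up the copy of $\ell_1$ in the section $\PP^2\times\{0\}$. Then blow up $\ell_0$ and finally $\ell_{-1}$, each in the current strict transform of this section. The result is a family of rational curves $Y\to\PP^2$. Its fibre over the origin is a chain $B\cup C_1\cup C_2\cup B'$, and at the three nodes $Y$ has local equations
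\[ xy=s-w,\qquad xy=s,\qquad xy=s+w. \]
Let $X$ be the blowup of $Y$ along $B$ and $B'$, and let $C_0$ and $C_3$ be the exceptional fibres over the first and third nodes. Let $D_1$ be the strict transform of the surface in $Y$ over $\ell_\infty$. Let $D_2\supseteq C_1$ and $D_3\supseteq C_2$ be the strict transforms of the two surfaces over $\ell_0$.

At the middle node the $D_i$ are the three coordinate planes. At the first node take $B=\{y=w=0\}$. In the chart $w=yu$, with coordinates $x,y,u$, we have
\[ D_1=\{u=0\},\qquad D_2=\{x+u=0\},\qquad C_0=\{x=y=0\},\qquad s/w=(x+u)/u. \]
The third node is the same, with $D_3$, $C_3$ and $x-u$ in place of $D_2$, $C_0$ and $x+u$. Along the rest of $B$ and $B'$ the blowup separates the divisors. So $D$ is simple normal crossings, with $D_1\cap D_2=C_1$, $D_1\cap D_3=C_2$ and $\Sigma=\QQ^3_{\geq0}$. Moreover
\begin{equation}\label{eqn: function} \operatorname{div}(s/w)=D_2+D_3-D_1,\qquad(s/w)|_{C_0}=1,\qquad(s/w)|_{C_3}=-1. \end{equation}

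Let $C$ be the chain $C_0\cup C_1\cup C_2\cup C_3$. The degrees of $(D_1,D_2,D_3)$ on its components are
\[ (1,1,0),\qquad(-1,-2,1),\qquad(-1,1,-2),\qquad(1,0,1). \]
Here the negative entries come from \eqref{eqn: function} and from writing $D_1$ as the pullback of $\ell_\infty$ minus the two exceptional divisors. The degrees sum to zero, so $\beta=[C]$ and $n=0$ define numerical data $\Lambda$. The inclusion of $C$ is balanced, and its slopes from left to right are
\begin{equation}\label{eqn: example slopes} (1,1,0),\qquad m=(0,-1,1),\qquad(-1,0,-1). \end{equation}
Both exceptional divisors of $X\to Y$ have degree zero on $\beta$, so $K_X\cdot\beta=K_Y\cdot(C_1+C_2)=0$. Hence the virtual dimension is zero, for $X$ and for the root stacks of its strata blowups.

\begin{lemma} The inclusion of $C$ is the only stable map to $X$ of class $\beta$, and it has no logarithmic enhancement. \end{lemma}

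\begin{proof} The image in $Y$ of such a map is vertical and has degree zero on the sections $0$ and $\infty$. Every fibre component other than $C_1$ and $C_2$ meets one of these sections. As $C_1$ and $C_2$ are numerically independent, the image cycle in $Y$ is $C_1+C_2$. The cycle in $X$ must then contain in addition exactly one fibre of each exceptional divisor, and by connectedness these are $C_0$ and $C_3$. Since $C$ is nodal and there are no markings, stability excludes contracted components.

Suppose there were a logarithmic enhancement. Its contact orders at the nodes solve the balancing equations \cite[Section~1.4]{GS}, so they are the slopes \eqref{eqn: example slopes}. The function $s/w$ is a global section of $M_X^{\mathrm{gp}}$. Its image in $\overline M_C^{\mathrm{gp}}$ vanishes generically on $C_0$, and has slope zero at each node because $(-1,1,1)$ is orthogonal to \eqref{eqn: example slopes}. This image is therefore zero. So $s/w$ pulls back to a unit on $C$, which is a constant. This contradicts \eqref{eqn: function}. \end{proof}

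\subsection{The blowup} Let $X^\dag$ be obtained by blowing up the triple point of $D$ and then the three double curves. Then $\Sigma^\dag$ is the barycentric subdivision, with rays $e_I=\sum_{i\in I}e_i$ and divisors $E_I$. It is cut out by the three planes on which two coordinates agree.

Any naive map to $(X|D_i+D_{i'})$ has underlying curve $C$, so its slopes are coordinate projections of \eqref{eqn: example slopes}, up to sign. The only such vector in an open positive quadrant is $(1,1)$. Hence \emph{this blowup is $\Lambda$-sensitive}.

\begin{lemma}\label{lem: unique lift} The inclusion of $C$ has exactly one balanced lift to $X^\dag$. \end{lemma}

\begin{proof} Normalise the $\phi_v$ as in \eqref{eqn: normalisation}. The components $C_0$ and $C_3$ give points $a_0,a_3\in T$. By Remark~\ref{rmk: interior}, a balanced lift inserts nothing at the outer nodes, and the points of $V^\dag$ attached to $C_1$ and $C_2$ must be
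\[ a_1=\lim z^{e_{12}}a_0,\qquad a_2=\lim z^{e_{13}}a_3. \]
By the same remark for the trivial blowup, these do lie over the points of $\mathbb A^3$ determined by $C_1$ and $C_2$. At the middle node we have
\begin{equation}\label{eqn: middle slope} m=e_1-2e_{12}+e_{123}=-e_1+2e_{13}-e_{123}. \end{equation}
In the chart of $\langle e_1,e_{12},e_{123}\rangle$ the point $a_1$ has the form $(*,0,*)$, so $z^ma_1$ tends to the origin. Thus $a_1\flow{m}b$ precisely when $b$ has the form $(0,*,0)$. Such points lie on the invariant curve $Z$ of the cone $\langle e_1,e_{123}\rangle$, which lies over $0\in\mathbb A^3$ and does not contain $a_2$. So there is an inserted chain, and its first link is the double cover $z\mapsto z^mb$ of $Z$. By symmetry so is its last link. A chain of nonconstant orbits in a projective variety never returns to a fixed point, as the weight of an ample line bundle is strictly monotone along it. So there is exactly one link.

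Conversely, for $b$ in the open orbit of $Z$, the relations
\[ a_0\flow{e_{12}}a_1\flow{m}b\flow{m}a_2\flow{-e_{13}}a_3 \]
show that these five components glue to a stable map to $X^\dag$. Its intersections with the divisors not containing a given component are read off from \eqref{eqn: middle slope}, and the other degrees then follow from \eqref{eqn: pullback}. The degrees of $(E_1,E_{12},E_{13},E_{123})$ on the five components are
\[ (0,1,0,0),\quad(1,-3,0,1),\quad(-2,2,2,-2),\quad(1,0,-3,1),\quad(0,0,1,0), \]
and the curve misses the other $E_I$. The total is zero. The partial sums are the coefficients of $e_{12}$, of the two expressions in \eqref{eqn: middle slope}, and of $-e_{13}$. So the map has data $\Lambda$ and is balanced. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: example}] It remains to treat the orbifold invariant. By Lemmas~\ref{lem: roots} and~\ref{lem: unique lift}, all points of $\Orb_\Lambda(X^\dag|D^\dag)$ have the same coarse map $g$. Passing to the coarse map is quasi-finite \cite[Theorem~1.4.1]{AV}, so there are finitely many points.

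There is at least one. Give each node of the source of $g$ a balanced stabiliser of order $\prod_\rho r_\rho$. On each component $r_\rho^{-1}\sum_xm_\rho(v,x)\,x$ is then a Cartier divisor. With either its canonical section or the zero section, it defines an $r_\rho$-th root of $g^\star E_\rho$. These roots glue, because the slopes on the two branches of a node are opposite. Passing to the relative coarse space gives a twisted stable map.

A zero-dimensional Deligne--Mumford stack with a perfect obstruction theory of virtual dimension zero is a local complete intersection, and its virtual class is its fundamental class. The degree is therefore positive. \end{proof}

\begin{remark} The slope $e_1-2e_{12}+e_{123}$ has two positive coordinates, contrary to \cite[Proposition~4.2]{BNR}. The proof given there uses a square of projections of cones, in which a cone is projected onto two of its generators. That square need not commute, because the discarded generators can have nonzero image in the quadrant below. In rank two no generators are discarded, and the problem does not arise. \end{remark}

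\end{document}
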